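\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}

\title[Thresholds for Connector-Breaker games]{Thresholds for Connector-Breaker games on random boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Connector-Breaker connectivity game, Connector tries to claim a spanning tree while keeping her graph connected at all times. Clemens, Kirsch and Mogge located the threshold probability of the $(2:2)$ game on $G_{n,p}$ at $n^{-2/3+o(1)}$. We prove that this game has a sharp threshold at $(2n^2)^{-1/3}$. We also treat every fixed bias $(m:b)$ with $m\geq2$. For $b\geq m$ the threshold has order $n^{-1+q/(mq+1)}$, where $q=\lfloor b/m\rfloor$. For $b<m$ it equals $n^{-1}\exp\big(\sqrt{\ln(m/(m-b))\ln n}\,\big)$ up to a polylogarithmic factor.
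\end{abstract}

\maketitle

\section{Introduction}

In an $(m:b)$ Maker-Breaker game two players alternately claim free elements of a finite board, Maker at most $m$ and Breaker at most $b$ per round. Maker wants to own one of a prescribed family of winning sets, and Breaker wants to stop her.

We study games whose board is the edge set of a binomial random graph $G\sim G_{n,p}$. Additional edges can only help Maker, so by \cite{BT} there is a \emph{threshold probability} $p^*$: asymptotically almost surely (a.a.s.) Breaker wins if $p=o(p^*)$, and Maker wins if $p=\omega(p^*)$. The threshold is \emph{sharp} if, for every fixed $\eps>0$, these conclusions already hold for $p\leq(1-\eps)p^*$ and $p\geq(1+\eps)p^*$, respectively.

\medskip
{\bf Maker-Breaker connectivity game.}
Here the winning sets are the spanning trees. Lehman \cite{L} solved the $(1:1)$ game on every graph. On $K_n$, the bias that Breaker needs against $m=1$ is $(1+o(1))n/\ln n$, by work of Chv\'atal and Erd\H{o}s \cite{CE} and of Gebauer and Szab\'o \cite{GS}. On $G_{n,p}$, Stojakovi\'c and Szab\'o \cite{SS} found the sharp threshold $\ln n/n$ for the $(1:1)$ game, which is also the threshold for connectivity itself.

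\medskip
{\bf Connector-Breaker games.}
London and Pluh\'ar \cite{LP} added the rule that Maker, now called \emph{Connector}, must keep her graph connected. She moves first. They showed that with bias $m=1$ she loses on every large graph if $b\geq2$, and that for $b=1$ she needs two vertices adjacent to all others. They then asked what happens on $G_{n,p}$ for larger biases. Clemens, Kirsch and Mogge answered this for the $(2:2)$ game.

\begin{thm}[\cite{CKM}]\label{thm:old}
Fix $\eps>0$. The $(2:2)$ Connector-Breaker connectivity game on $G_{n,p}$ is a.a.s.\ won by Breaker if $p\leq n^{-2/3-\eps}$, and by Connector if $p\geq n^{-2/3+\eps}$.
\end{thm}

The lemma behind Breaker's side in \cite{CKM} allows $\eps$ to be as small as $7\ln\ln n/\ln n$. Later, Clemens, Gupta and Mogge \cite{CGM} showed that for fixed $\eps$ and $p\geq n^{-2/3+\eps}$ Connector can even build a Hamilton cycle, and can do so along a walk. We know of no sharper bounds, and of no other bias with $m\geq2$ for which the threshold has been found. Our first result gives the threshold in Theorem~\ref{thm:old} asymptotically.

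\begin{thm}\label{thm:sharp}
The $(2:2)$ and the $(2:3)$ Connector-Breaker connectivity games on $G_{n,p}$ both have the sharp threshold $p^*=(2n^2)^{-1/3}$.
\end{thm}

Our second result covers all fixed biases with $m\geq 2$. Throughout the paper,
\[
d=np,\qquad q=\lfloor b/m\rfloor,\qquad r=q+1,\qquad \kappa=\frac{m}{rm-b},\qquad y=\sqrt{\ln\kappa\,\ln n}.
\]
Note that $\kappa\geq1$, and that $\kappa=m/(m-b)$ when $b<m$.

\begin{thm}\label{thm:all}
Fix $m\geq2$ and $b\geq1$. The threshold probability of the $(m:b)$ Connector-Breaker connectivity game on $G_{n,p}$ is
\[
p^*=\begin{cases}\Theta\big(n^{-1+q/(mq+1)}\big)&\text{if } b\geq m,\\[1mm]
n^{-1}\exp\big(y+O(\ln\ln n)\big)&\text{if } b<m.\end{cases}
\]
\end{thm}

In particular, the threshold has order $n^{-m/(m+1)}$ in the $(m:m)$ game, and no fixed bias brings it within a polylogarithmic factor of $\ln n/n$. Both theorems follow from the next two statements, one for each player.

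\begin{thm}\label{thm:breaker}
Fix $m\geq2$, $b\geq1$ and $\eps\in(0,1)$. Breaker a.a.s.\ wins the $(m:b)$ game on $G_{n,p}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $b\geq m=2$ and $d\leq(1-\eps)(n/2)^{1/3}$;
\item[(b)] $b\geq m$ and $d=o(n^{q/(mq+1)})$;
\item[(c)] $b<m$ and $d\leq e^y\ln^{-2}n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:connector}
Fix $m\geq2$, $b\geq1$ and $\eps\in(0,1)$. Connector a.a.s.\ wins the $(m:b)$ game on $G_{n,p}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $b\geq m$ and $d\geq(1+\eps)d^*$, where $d^*=\big(q!\,(qn/r)^q\big)^{1/(mq+1)}$;
\item[(b)] $b<m$ and $d\geq e^y\ln^7n$.
\end{enumerate}
\end{thm}

For $m=2$ and $q=1$ we have $d^*=(n/2)^{1/3}$, which gives Theorem~\ref{thm:sharp}. The constant comes from $r$-neighbour bootstrap percolation, in which a vertex becomes infected once it has $r$ infected neighbours. Janson, {\L}uczak, Turova and Vallier \cite{JLTV} showed that the critical size of the initial set in $G_{n,p}$ is $(q/r)(q!/(np^r))^{1/q}$. A ball of radius $m-1$ has about $d^{m-1}$ vertices, and this equals the critical size when $d=d^*$.

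We build on several ideas from \cite{CKM}: Breaker defends the $2$-neighbour closure of a neighbourhood, Connector attacks along trees whose leaves lead to her target, and a Box game selects the targets. From \cite{CGM} we take the use of a weighted Box game over many such trees, and the device of building the trees for a vertex outside its own class of a partition. The main additions are an integer weighting of arcs that extends Breaker's defence to all biases, and a construction of trees of unbounded depth that works down to the critical point and survives Breaker's moves.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects our tools. Sections~\ref{sec:breaker} and~\ref{sec:connector} give the strategies of Breaker and Connector, assuming that $G$ contains certain structures. These structures are found in Sections~\ref{sec:shields} and~\ref{sec:funnels}, respectively. Section~\ref{sec:conclusion} lists what remains open.

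\subsection{Notation and terminology}
We write $V=V(G)$, $N(v)$ for the neighbourhood of $v$, $N[S]$ for $S$ together with all its neighbours, $d_G(v,S)$ for the number of neighbours of $v$ in $S$, and $e(S)$ for the number of edges inside $S$. During a game, $B$ is Breaker's graph and $V_C$ is the vertex set of Connector's graph. She \emph{reaches} a vertex when it enters $V_C$, and she wins when $V_C=V$. She claims the edges of a move one at a time, each touching the current set $V_C$. Asymptotic notation refers to $n\to\infty$, with constants depending on $m$, $b$ and $\eps$. We omit inessential rounding. By monotonicity we may assume equality in the explicit bounds on $d$ in Theorems~\ref{thm:breaker} and~\ref{thm:connector}, and $d\geq1$ throughout.

\section{Preliminaries}\label{sec:prelim}

\subsection{A weighted Box game}
The following is a form of the continuous Box game of \cite{HKSS}; see also \cite{CGM}.

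\begin{lemma}\label{lem:box}
Start with at most $n$ boxes of weight $0$. In each step some boxes are removed, including a heaviest one, and then the weights are increased by at most $\beta$ in total. Then no remaining box ever has weight above $\beta(1+\ln n)$.
\end{lemma}

\begin{proof}
Let $x_j$ be a heaviest box at the start of step $j$ that is removed in this step. Fix $T$, and let $\mu_j$ be the average weight of $x_j,\dots,x_T$ at the start of step $j$. Then $\mu_1=0$ and $\mu_{j+1}\leq\mu_j+\beta/(T-j)$, so $\mu_T\leq\beta(1+\ln n)$.
\end{proof}

\subsection{Probabilistic tools and basic properties of $G_{n,p}$}
We use Chernoff's bounds in the following form (see \cite[Chapter 2]{JLR}).

\begin{lemma}\label{lem:chernoff}
Let $X$ be a sum of independent random variables with values in $[0,1]$, let $\mu=\Exp X$, and let $\delta,\xi>0$. Then
\[
\Prob\big(X\leq(1-\delta)\mu-\xi\big)\leq e^{-2\delta\xi}\qquad\text{and}\qquad \Prob(X\geq\xi)\leq(e\mu/\xi)^\xi.
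\]
Moreover, $\Prob(X\geq\xi)$ is at most $e^{-\xi/6}$ if $\xi\geq2\mu$, and at most $e^{-\xi}$ if $\xi\geq8\mu$.
\end{lemma}

The first bound follows from the usual one, $\exp(-(\delta\mu+\xi)^2/(2\mu))$. We also use Harris's inequality \cite{H}: in a product measure, conditioning on a decreasing event does not raise the probability of an increasing event.

\begin{lemma}\label{lem:basic}
If $d\geq\ln^2n$, then a.a.s.\ $G\sim G_{n,p}$ has the following properties.
\begin{enumerate}
\item[(G1)] All degrees lie between $d/2$ and $2d$.
\item[(G2)] If $|S|\leq n/100$, then at most $|S|/2$ vertices have at least $d/4$ neighbours in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (G1) follows from Lemma~\ref{lem:chernoff} and a union bound. If (G2) fails for $S$, add $\lceil|S|/2\rceil$ of the offending vertices to $S$. The resulting set has some size $u\leq n/50$ and spans at least $ud/24$ edges. The probability that such a set exists is at most $\sum_{1\leq u\leq n/50}n^u(12eu/n)^{ud/24}=o(1)$.
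\end{proof}

\section{Breaker's strategy}\label{sec:breaker}

\subsection{Defining shields}
An \emph{arc} is an ordered pair $(u,v)$ with $uv\in E(G)$. Breaker will defend one vertex $x$, guided by weights that measure how much Connector gains by moving along an arc.

\begin{dfn}
Let $J>c\geq1$ be integers. A \emph{$(c,J)$-shield for $x$} assigns a non-negative integer weight $f(u,v)$ to every arc, so that
\begin{enumerate}
\item[(S1)] $f(u,x)\geq J-c$ for every $u\in N(x)$;
\item[(S2)] $\sum_{w\in N(v)\setminus\{u\}}f(v,w)\leq f(u,v)+c$ for every arc $(u,v)$ with $v\neq x$.
\end{enumerate}
It \emph{avoids} a set $M$ if $x\notin M$ and all arcs starting in $M$ have weight $0$. The graph $G$ is \emph{$(c,J)$-shielded} if every set of at most $m+1$ vertices is avoided by a $(c,J)$-shield for some vertex.
\end{dfn}

The next two lemmas are proved in Section~\ref{sec:shields}.

\begin{lemma}\label{lem:shield2}
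If $m=2$ and $d=(1-\eps)(n/2)^{1/3}$, then $G_{n,p}$ is a.a.s.\ $(1,3)$-shielded.
\end{lemma}

\begin{lemma}\label{lem:shield}
Fix $c\geq1$, and let $J=J(n)\geq c+2$. If $d\geq1$ and $J^3d=o(n^{c/J})$, then $G_{n,p}$ is a.a.s.\ $(c,J)$-shielded.
\end{lemma}

\subsection{The strategy}
We prove Theorem~\ref{thm:breaker}. Let $G$ be $(c,J)$-shielded, for parameters specified below. After the first move in which Connector claims an edge, Breaker fixes a vertex $x$ and a shield $f$ for $x$ that avoids $V_C$. The \emph{frontier} is the set of arcs $(u,v)$ with $u\in V_C$, $v\notin V_C$ and $uv$ free. At this moment its total weight is $0$. Property (S2) gives the following.

\begin{obs}\label{obs:frontier}
If Connector reaches $v\neq x$ along a frontier arc $(u,v)$, then this arc leaves the frontier, and the arcs that enter it have total weight at most $f(u,v)+c$. An edge claimed inside $V_C$ does not change the frontier.
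\end{obs}

{\bf Case 1 ($b\geq m$).}
In part (a) take $c=1$, and in part (b) take $c=q$. In both, put $J=mc+1$, so that Lemma~\ref{lem:shield2} or Lemma~\ref{lem:shield} applies. Breaker claims all frontier arcs of positive weight in every round.

Suppose the frontier has weight $0$ before Connector's move. After $i$ of her edges it has weight at most $ic$. Since $(m-1)c<J-c$, property (S1) shows that she cannot reach $x$ in this move. At its end there are at most $mc\leq b$ frontier arcs of positive weight. So Breaker can follow his strategy, and $x$ is never reached.

\medskip
{\bf Case 2 ($b<m$).}
Take $c=1$ and $J=\lfloor y/\ln\kappa\rfloor$. Then $n^{1/J}\geq e^y$ and $J^3=O(\ln^{3/2}n)$, so Lemma~\ref{lem:shield} applies. We may also assume (G1), and hence $\kappa^{J-2m}>2d\geq d_G(x)$.

Call a round \emph{busy} if, after Connector's move, at least $b$ frontier arcs have weight at least $m$. In a busy round Breaker claims the $b$ heaviest frontier arcs, and we let $H$ be the least of their weights. In any other round he claims all frontier arcs of weight at least $m$ and, if possible, a free edge at $x$; we then put $H=m$. In either case, no frontier arc has weight above $H$ after his move.

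Define $g(i)=i$ for $0\leq i\leq m$ and $g(i)=m\kappa^{i-m}$ for $i\geq m$. This function is convex, because $m(\kappa-1)\geq1$. Since $1-1/\kappa=b/m$, the slope $\sigma=g(H)-g(H-1)$ satisfies $m\sigma\leq b\,g(H)$. Let $\Phi$ be the sum of $g(f(u,v))$ over the frontier.

Fix a round in which $x$ is not reached. Let $g_H$ agree with $g$ up to $H$ and continue linearly with slope $\sigma$, and define $\Phi_H$ from $g_H$ in the same way. The function $g_H\leq g$ is increasing and convex with $g_H(0)=0$. So it is superadditive, and its increments are at most $\sigma$. By Observation~\ref{obs:frontier}, each edge of Connector increases $\Phi_H$ by at most $\sigma$. In a busy round Breaker decreases $\Phi_H$ by at least $b\,g(H)\geq m\sigma$. We have $\Phi_H\leq\Phi$ before the round and $\Phi_H=\Phi$ after it. Hence $\Phi$ does not increase in a busy round, and it increases by at most $m$ in any other round.

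Suppose Connector reaches $x$. In every earlier round that was not busy, Breaker claimed an edge at $x$. Thus $\Phi\leq m\,d_G(x)$ before her last move. Each of her edges raises the largest frontier weight by at most $1$, so by (S1) some frontier arc had weight at least $J-m$ before that move. This gives $m\kappa^{J-2m}\leq m\,d_G(x)$, a contradiction. \qed

\section{Connector's strategy}\label{sec:connector}

\subsection{Defining good structures}

\begin{dfn}
Fix a target vertex $x$. A \emph{$0$-funnel} with root $v$ is a path from $v$ to $x$ with between $1$ and $m-1$ edges. An \emph{$h$-threat anchored at $u$} consists of an edge $uv$, its \emph{stem}, and an $h$-funnel with root $v$ that does not contain $uv$. For $h\geq1$, an \emph{$h$-funnel} with root $v$ is either an $(h-1)$-funnel with root $v$, or the union of $r$ pairwise edge-disjoint $(h-1)$-threats anchored at $v$.

A funnel or threat is \emph{open} if it contains no edge of $B$. A family $\cF$ of funnels is \emph{$\sigma$-spread} if its members have distinct roots and every edge lies in at most $\sigma|\cF|$ of them.
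\end{dfn}

By induction, an $h$-funnel is connected and has fewer than $(m+h)r^h$ edges.

\begin{lemma}[Base strategy]\label{lem:attack}
Put $t_h=(1+mh)\kappa^h$. Suppose it is Connector's turn, and there are at least $t_h$ pairwise edge-disjoint open $h$-threats for $x$ anchored in $V_C$. Then she can reach $x$ within $(h+1)t_h$ rounds.
\end{lemma}

\begin{proof}
We use induction on $h$. A $0$-threat has at most $m$ edges and can be claimed at once. For $h\geq1$, Connector maintains a collection of pairwise edge-disjoint open threats anchored in $V_C$, starting with $\lceil t_h\rceil$ of the given ones. Call a member \emph{new} and give it value $1$ if it is an $(h-1)$-threat. Otherwise call it \emph{old} and give it value $1/\kappa\leq 1$.

While there are at least $m$ old members, she picks $m$ of them and claims those of their stems that she does not yet own. She then replaces each of the $m$ members by the $r$ new threats that form its funnel. This raises the total value by $rm-m/\kappa=b$. Breaker destroys at most $b$ members, so the total value does not decrease over the round.

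After at most $t_h$ rounds fewer than $m$ old members remain. There are then at least $(t_h-m)/\kappa\geq t_{h-1}$ new members, and induction applies.
\end{proof}

We now fix our parameters. If $b\geq m$, let $d=(1+\eps)d^*$ and
\[
L=\exp\big((\ln\ln n)^2\big),\qquad a_0=Ld^{m-1},\qquad h_0=\big\lceil\sqrt{\ln\ln n}\,\big\rceil,
\]
and let $k=\Theta(\ln\ln n)$ be the least integer with $L^{(3/2)^k}\geq nd^{1/2-m}$. If $b<m$, let $d=e^y\ln^7n$, $a_0=d/4$, $h_0=0$ and $k=\lceil y/\ln\kappa\rceil$. In both cases put
\[
h=h_0+k,\qquad \ell=(m+h)r^h,\qquad \tau=(h+1)t_h+\lceil\log_2n\rceil,\qquad D=3b\tau(1+\ln n).
\]
If $b\geq m$, then $\ell$ and $D$ are at most polylogarithmic in $n$. If $b<m$, then $\ell=O(\sqrt{\ln n})$ and $D=O(e^y\ln^2n)$. The following two lemmas are proved in Section~\ref{sec:funnels}.

\begin{lemma}[Initial funnels]\label{lem:initial}
There is $\Lambda=\Lambda(n)\geq1$, with $\Lambda=n^{o(1)}$ if $b\geq m$ and $\Lambda=4$ if $b<m$, such that a.a.s.\ the following holds. For every vertex $x$ there is a family $\cB_x$ of $2a_0$ $h_0$-funnels for $x$ in $G$, with distinct roots. Moreover, if $w_x(e)$ denotes the proportion of members of $\cB_x$ that contain $e$, then
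\[
\sum_{x\in V}w_x(e)\leq\Lambda/d\qquad\text{for every edge } e.
\]
\end{lemma}

With this $\Lambda$, in both cases
\begin{equation}\label{eq:room}
r^k\Lambda D\ell\ln n=o(d).
\end{equation}

\begin{lemma}[Extending funnels]\label{lem:extend}
A.a.s.\ the following holds for every vertex $x$, every $M\subseteq V$, and every $B\subseteq G$ with $e(B)\leq b\tau n$ and $d_B(v)\leq D$ for all $v\notin M$. If there is a $(2\Lambda/d)$-spread family of $a_0$ open $h_0$-funnels for $x$, then one of the following holds:
\begin{enumerate}
\item[(i)] there are $D$ pairwise edge-disjoint open $h$-funnels for $x$ with roots in $M$;
\item[(ii)] all but at most $n/100$ vertices anchor $D$ pairwise edge-disjoint open $h$-threats for $x$.
\end{enumerate}
\end{lemma}

\subsection{The strategy}
We prove Theorem~\ref{thm:connector}. Assume that $G$ has the properties in Lemmas~\ref{lem:basic}, \ref{lem:initial} and~\ref{lem:extend}.

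\medskip
{\bf Strategy description:}
Connector starts with $V_C$ equal to an arbitrary single vertex, and plays in phases. The \emph{danger} of a vertex $x$ is
\[
d_B(x)+\frac d\Lambda\sum_{e\in E(B)}w_x(e).
\]
In each phase she selects a vertex $x\notin V_C$ of largest danger and reaches it within $\tau$ rounds.

\medskip
{\bf Strategy discussion:}
Suppose that all earlier phases were completed in time, and consider the start of a new phase with target $x$. Each earlier phase enlarged $V_C$, so $e(B)\leq b\tau|V_C|$. An edge of Breaker raises the total danger by at most $3$. By Lemma~\ref{lem:box}, every vertex outside $V_C$ therefore has danger at most $D$.

In particular, $d_B(v)\leq D$ for $v\notin V_C$. Also, the proportion of members of $\cB_x$ that are not open is at most $\Lambda D/d\leq1/2$, by \eqref{eq:room}. Any $a_0$ open members form a $(2\Lambda/d)$-spread family, so Lemma~\ref{lem:extend} applies with $M=V_C$.

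\medskip
{\bf Case 1 (outcome (i)).}
If one of the funnels is a $0$-funnel, Connector claims it. Otherwise each of them contains an $h$-threat anchored in $V_C$. Since $D\geq t_h$, Lemma~\ref{lem:attack} completes the phase.

\medskip
{\bf Case 2 (outcome (ii)).}
Let $S_0$ be the set of exceptional vertices. Connector first has to reach a vertex outside $S_0$. Let $S_{j+1}$ consist of the vertices with fewer than $d/8$ neighbours outside $S_j$ in $G\setminus B$, where $B$ is taken at the start of the phase. By (G1), a vertex of $S_{j+1}$ has $B$-degree at least $d/8$, or at least $d/4$ neighbours in $S_j$. There are at most $16e(B)/d\leq\eta|V_C|$ vertices of the first kind, where $\eta=16b\tau/d=o(1)$. By (G2) and induction,
\[
|S_j|\leq n/100\qquad\text{and}\qquad|S_j|\leq2^{-j}n/100+2\eta|V_C|.
\]
For $j^*=\lceil\log_2n\rceil$ this gives $|S_{j^*}|<|V_C|$, so $V_C\not\subseteq S_{j^*}$.

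From a vertex of $V_C\setminus S_{j+1}$, Connector can reach a vertex outside $S_j$ in one round, because Breaker claims only $bj^*<d/8$ edges in the first $j^*$ rounds of the phase. So after at most $j^*$ rounds there is a vertex $z\in V_C\setminus S_0$. At least $D-bj^*\geq t_h$ of the threats anchored at $z$ are still open. By Lemma~\ref{lem:attack} she reaches $x$ within $\tau$ rounds in total.

Thus every phase is completed in time, and eventually $V_C=V$. \qed

\section{Existence of shields}\label{sec:shields}

\subsection{The sharp bound}

\begin{proof}[Proof of Lemma~\ref{lem:shield2}]
Let $K(x)$ be the smallest set that contains $x$ and $N(x)$ and in which no outside vertex has two neighbours. Apart from $x$ itself, this is the bad set of \cite{CKM}. Call $x$ \emph{clean} if $K(x)$ has an ordering that starts with $x$, in which every neighbour of $x$ has exactly one earlier neighbour and every remaining vertex has exactly two.

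A clean vertex has a $(1,3)$-shield. Put $f(u,x)=2$. Put $f(u,v)=1$ if $v\in K(x)\setminus\{x\}$ and $u$ is not an earlier vertex of $K(x)$. Give all other arcs weight $0$. The arcs leaving $v\neq x$ have total weight $2$ if $v\in K(x)$, and at most $1$ otherwise. In the first case $f(u,v)+f(v,u)\geq1$ for every $u\in N(v)$. So (S2) holds, and the shield avoids every set disjoint from $N[K(x)]$.

\begin{clm}\label{clm:clean}
Let $x$ be a fixed vertex of $G_{n',p}$, where $n/2\leq n'\leq n$. Then a.a.s.\ $|K(x)|\leq2d+1$, and $x$ is clean with probability at least $1/3$.
\end{clm}

\textit{Proof.}
We explore one vertex at a time, as in \cite{JLTV}. Start a list $v_1,v_2,\dots$ with the neighbours of $x$. In step $i$, expose the pairs between $v_i$ and the unlisted vertices other than $x$. Append every unlisted vertex that now has two neighbours among $v_1,\dots,v_i$. The final list is $K(x)\setminus\{x\}$.

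Give each vertex $u$ its own sequence of independent trials with success probability $p$, and let the $i$th trial decide the pair $uv_i$ if that pair is exposed in step $i$. Let $Y$ count the vertices with at least two successes in their first $\lfloor2d\rfloor$ trials. This variable is binomial, with mean at most $2d^2p^2n\leq(1-\eps)d$. So a.a.s.\ $|N(x)|+Y<\lfloor2d\rfloor$, and then the list stays shorter than $2d$.

In that case at most $2d^2$ pairs inside $K(x)$ are unexposed. If none of them is an edge, then $x$ is clean. Since $2d^2p\leq1-\eps$, this has probability at least $1/e$ for large $n$. \hfill$\checkmark$

\medskip
Fix a constant $T$ and run $T$ trials, starting with $G_1=G$. In trial $i$, choose $x_i\in V(G_i)$ uniformly at random, and let $K_i$ be the set $K(x_i)$ computed in $G_i$. Expose all pairs meeting $K_i$, and put $G_{i+1}=G_i-K_i$. Abort if $|K_i|>2d+1$, or if a vertex of $K_i$ has degree above $2d$ in $G_i$.

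The value of $K_i$ is determined by the pairs that meet it, so $G_{i+1}$ is again a binomial random graph. By Claim~\ref{clm:clean} and (G1), a.a.s.\ we never abort. Also, given the earlier trials, $x_i$ is clean in $G_i$ with probability at least $1/3$.

Condition on the earlier trials and on not aborting in trial $i$. By symmetry, each of $\{x_i\}$, $K_i$ and $N_{G_i}[K_i]$ is, given its size, a uniformly random subset of $V(G_i)$. This has two consequences.

First, the probability that one of the $O(d)$ deleted vertices is adjacent to $x_i$, or has two neighbours in $K_i$, is $O(d^2/n+d(d^2/n)^2)=o(1)$. So a.a.s.\ $K_i$ is also the set $K(x_i)$ in $G$, and $x_i$ is clean in $G$ whenever it is clean in $G_i$.

Second, any given vertex, deleted or not, lies in $N_G[K_i]$ with conditional probability $O(d^2/n)=O(n^{-1/3})$. By a union bound, a.a.s.\ no vertex lies in four of the sets $N_G[K_i]$. A set of at most three vertices then meets at most nine of them.

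Hence $G$ is $(1,3)$-shielded with probability at least $\Prob(\mathrm{Bin}(T,1/3)\geq10)-o(1)$. As $T$ is arbitrary, the lemma follows.
\end{proof}

\subsection{General biases}

\begin{proof}[Proof of Lemma~\ref{lem:shield}]
Fix a set $X$ of $(m+1)J+1$ vertices. It is a.a.s.\ independent, as $J^2p=o(1)$. We will construct one weighting that protects all of $X$, and then split it into shields. For real $s$ put
\[
A=\frac{n^{c/J}}{Jd},\qquad\lambda=\Big(\frac{An}{|X|}\Big)^{1/J},\qquad n_s=An\lambda^{-s}.
\]
Then $A/J^2\to\infty$, $n_J=|X|$, $\lambda\geq n^{1/J}$ and $AJd\leq\lambda^c$.

\medskip
{\bf Levels.}
We partition $V$ into sets $U_J,U_{J-1},\dots,U_c$, starting with $U_J=X$. Given $U_{j+1},\dots,U_J$, let $R_j$ be the set of remaining vertices. For $v\in R_j$ and $U\subseteq R_j$ define
\[
\psi_j(v)=\sum_{i>j}(i-c)\,d_G(v,U_i),\qquad
\phi_{j,s}(U)=(s-c)e(U)+\sum_{v\in U}\psi_j(v)-s|U|.
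\]
For $c<j<J$, let $U_j$ be a largest set $U\subseteq R_j$ with $|U|\leq2n_j$ and $\phi_{j,j}(U)\geq0$. The empty set qualifies, and ties are broken by a fixed order. Finally put $U_c=R_c$.

For $c<j<J$, call an integer $u\geq1$ \emph{relevant} for $j$ if $u\leq2n_j$, and either $u>n_{j+1}$ or $j=J-1$. Let $s(u)$ be the point of $[j,j+1]$ nearest to the solution $s$ of $n_s=u$. Then $n_{s(u)}/|X|\leq u\leq2n_{s(u)}$. Say that \emph{stage $j$ fails} if some $U\subseteq R_j$ of relevant size $u$ has $\phi_{j,s(u)}(U)\geq0$. If stage $j$ does not fail, then $|U_j|\leq n_j$.

\begin{clm}
A.a.s.\ no stage fails.
\end{clm}

\textit{Proof.}
At the first failing stage $j$ we have $|U_i|\leq n_i$ for all $i>j$. Condition on values of these sets with such sizes, and on the graph induced on their union. The condition that they are the sets selected says that every preferred candidate has a negative value of $\phi$. This is a decreasing event in the remaining pairs. The failure of stage $j$ is an increasing event in those pairs. By Harris's inequality, we may bound its probability as if the remaining pairs were independent edges with probability $p$.

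Fix $U$ of relevant size $u$, let $s=s(u)$, and put $Z=\phi_{j,s}(U)+su$. Since $pn_i\lambda^{i-c}=Ad\lambda^{-c}$ for every real $i$,
\[
\Exp\lambda^Z\leq\exp\Big(\frac{pu^2}2\lambda^{s-c}+pu\sum_{i>j}n_i\lambda^{i-c}\Big)\leq\exp(uAJd\lambda^{-c})\leq e^u.
\]
By Markov's inequality, some set of size $u$ causes failure with probability at most
\[
\binom nu\lambda^{-su}e^u\leq\Big(\frac{e^2n_s}{Au}\Big)^u\leq\Big(\frac{e^2|X|}A\Big)^u.
\]
The sum over all $u\geq1$ and all $j$ is $O(J^2/A)=o(1)$. \hfill$\checkmark$

\medskip
Assume from now on that $X$ is independent and that no stage fails.

\begin{clm}\label{clm:hall}
If $c<j<J$, then $\phi_{j,j}(U)\leq0$ for every $U\subseteq U_j$. Also, $\psi_c(v)\leq c$ for every $v\in U_c$.
\end{clm}

\textit{Proof.}
The second statement says that $\phi_{c,c}(\{v\})\leq0$. As $\phi_{j,j}$ is additive over components, a counterexample to either statement gives a connected set $U$ with $\phi_{j,j}(U)\geq1$. For $s\in[j,j+1]$ we then have
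\[
\phi_{j,s}(U)=\phi_{j,j}(U)+(s-j)(e(U)-|U|)\geq0.
\]
Since no stage fails and $|U|\leq n_j$, it follows that $j<J-1$ and $|U|\leq n_{j+1}$. (For $j=c$ this holds because $|U|=1$.) But then $|U_{j+1}\cup U|\leq2n_{j+1}$ and
\[
\phi_{j+1,j+1}(U_{j+1}\cup U)=\phi_{j+1,j+1}(U_{j+1})+\phi_{j,j+1}(U)\geq0,
\]
contrary to the choice of $U_{j+1}$. \hfill$\checkmark$

\medskip
{\bf Weights.}
Write $\lev(v)=j$ for $v\in U_j$. For $c<j<J$, put $j-c$ tokens on every edge inside $U_j$. By Claim~\ref{clm:hall}, every $U\subseteq U_j$ satisfies $(j-c)e(U)\leq\sum_{v\in U}(j-\psi_j(v))$. By Hall's theorem, each token can therefore be given to an endpoint of its edge so that every $v\in U_j$ receives at most $j-\psi_j(v)$ tokens. Define
\[
f^*(v,w)=\begin{cases}
\lev(w)-c&\text{if }\lev(w)>\lev(v),\\
\text{the number of tokens of $vw$ given to $v$}&\text{if }\lev(w)=\lev(v),\\
0&\text{if }\lev(w)<\lev(v).
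\end{cases}
\]
The arcs leaving $v$ have total weight at most $\lev(v)$, and weight $0$ if $v\in X$. Every edge satisfies $f^*(u,v)+f^*(v,u)\geq\lev(v)-c$. Hence $f^*$ satisfies the inequality in (S2) for every arc. Also, $f^*(u,x)=J-c$ for every arc ending in $x\in X$.

\medskip
{\bf Splitting.}
For $x\in X$ let $f_x^0=0$, and define $f_x^{i+1}(u,x)=J-c$ and
\[
f_x^{i+1}(u,v)=\max\Big\{0,\sum_{w\in N(v)\setminus\{u\}}f_x^i(v,w)-c\Big\}\qquad(v\neq x).
\]
These functions are non-decreasing in $i$. We claim that $\sum_{x\in X}f_x^i\leq f^*$ for all $i$, and use induction. For an arc ending outside $X$, the step follows from (S2) for $f^*$, because $z\mapsto\max\{0,z-c\}$ is superadditive on $[0,\infty)$. For an arc ending in $v\in X$, only $f_v^{i+1}$ is non-zero, because $f^*$ vanishes on the arcs leaving $v$.

So $f_x^i$ converges to a $(c,J)$-shield $f_x$ for $x$, and $\sum_xf_x\leq f^*$. A vertex outside $X$ has an outgoing arc of positive weight in at most $J$ of these shields. A vertex of $X$ is avoided by all of them except its own. As $|X|>(m+1)J$, every set of at most $m+1$ vertices is avoided by some $f_x$.
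\end{proof}

\section{Good structures for Connector}\label{sec:funnels}

\subsection{Finding the initial funnels}

\begin{proof}[Proof of Lemma~\ref{lem:initial}]
If $b<m$, use (G1) and let $\cB_x$ consist of $d/2$ edges at $x$.

Now let $b\geq m$. Put $\gamma=d^{mq+1}/n^q=np^rd^{(m-1)q}$. This is a constant larger than $q!\,(q/r)^q$. Hence the minimum of $(1+\gamma s^r/r!)/s$ over $s>0$, which equals $(r/q)(q\gamma/r!)^{1/r}$, is larger than $1$. Fix $\delta\in(0,1)$ such that
\begin{equation}\label{eq:super}
(1-\delta)^{m-1}(1+\gamma s^r/r!)\geq(1+\delta)s\qquad\text{for all }s>0.
\end{equation}
Note that $d^m/n=\Theta(n^{-1/(mq+1)})$, so $a_0p=o(1)$.

Partition $V$ into a bounded number of classes of size at most $\delta n/2$. For a class $P$ put $W=V\setminus P$. For $x\in P$ we construct $\cB_x$ from $G[W\cup\{x\}]$ alone, making all choices by a fixed rule. Each estimate in the construction comes from Lemma~\ref{lem:chernoff} and fails with probability $n^{-\omega(1)}$. If one fails, we stop and put $w_x=0$. A.a.s.\ this happens for no $x$.

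\medskip
{\bf The ball.}
Run a breadth-first search from $x$ to depth $m-1$, and let $A_0$ be its last layer. All explored vertices have degree at most $2d$, and each layer is at least $(1-\delta)d$ times as large as the previous one. Thus
\[
((1-\delta)d)^{m-1}\leq|A_0|\leq(2d)^{m-1}.
\]
For $v\in A_0$ let $T_v$ be the path from $v$ to $x$ in the search tree. Every edge lies in at most $(2d)^{m-2}$ of these $0$-funnels. Let $U$ be the set of vertices of $W$ not found by the search. No pair inside $A_0\cup U$ has been exposed.

\medskip
{\bf The bootstrap process.}
Suppose we have a set $A_i$ with an $i$-funnel $T_v$ for each $v\in A_i$, where $|A_i|<2a_0$ and $i<h_0$. Call an $r$-subset of $A_i$ \emph{good} if its funnels are pairwise edge-disjoint. For each $u\in U\setminus A_i$, reveal whether $N(u)\cap A_i$ contains a good set. If it does, select one, call its elements the \emph{children} of $u$, and let $T_u$ consist of their funnels and their edges to $u$. This is an $(i+1)$-funnel. Add all such $u$ to $A_i$ to obtain $A_{i+1}$.

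Let $\rho_i=o(1)$ be the probability that a $p$-random subset of $A_i$ contains a good set, and put $\rho_{-1}=0$. Given the history, the sets $N(u)\cap A_i$ for $u\in U\setminus A_i$ are independent. Each is $p$-random, conditioned (if $i\geq1$) on containing no good subset of $A_{i-1}$. So $u$ is added with probability at least $\rho_i-\rho_{i-1}$. Also, a given $v\in A_i$ becomes a child of $u$ with probability at most $2p(|A_i|p)^q=O(L^q/n)$. We obtain
\begin{equation}\label{eq:step}
|A_{i+1}\setminus A_i|\geq(1-3\delta/4)\,n(\rho_i-\rho_{i-1})-\ln^2n,
\end{equation}
and each $v\in A_i$ becomes a child of at most $L^r$ vertices in this step.

By the latter bound, at all times every edge lies in at most
\begin{equation}\label{eq:mult}
(2d)^{m-2}(1+L^r)^{h_0}=n^{o(1)}d^{m-2}
\end{equation}
of the funnels. Each funnel has $n^{o(1)}$ edges, so all but a proportion $o(1)$ of the $r$-subsets of $A_i$ are good. Since $|A_i|p=o(1)$, this gives $\rho_i=(1+o(1))(|A_i|p)^r/r!$.

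Write $|A_i|=s_id^{m-1}$, so that $n\rho_i=(1+o(1))\gamma s_i^rd^{m-1}/r!$. Summing \eqref{eq:step} over all steps so far yields
\[
s_{i+1}\geq(1-\delta)^{m-1}(1+\gamma s_i^r/r!).
\]
By \eqref{eq:super}, $s_i$ exceeds any given constant after boundedly many steps, and from then on $s_{i+1}\geq s_i^{3/2}$. So $|A_i|\geq2a_0$ after $O(\ln\ln L)<h_0$ steps. Let $\cB_x$ consist of $2a_0$ of the funnels. By \eqref{eq:mult},
\begin{equation}\label{eq:single}
w_x(e)\leq n^{o(1)}/d\qquad\text{for every edge }e.
\end{equation}

\medskip
{\bf Summing over the targets.}
Fix a class $P$ and condition on $G[W]$, which we may assume to have maximum degree at most $2d$. The functions $w_x$ with $x\in P$ are now independent. If $e$ meets $P$, then $w_x(e)>0$ is possible for $x\in P$ only when $x\in e$, and \eqref{eq:single} suffices. So let $e\subseteq W$.

Every member of $\cB_x$ is the image of a rooted tree under a homomorphism that is injective on edges. In this tree $j\leq r^{h_0}$ vertices have $r$ children each. Each of the resulting $qj+1$ leaves is continued by a path with $m-1$ edges, whose end is mapped to $x$. There are $2^{O(r^{h_0})}=n^{o(1)}$ such trees.

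Deleting the last edge of each path leaves a tree with $j-1+(qj+1)(m-1)$ edges, which is mapped into $G[W]$. The deleted edges are mapped to $qj+1$ distinct edges at $x$. So the expected number of such homomorphisms that send a specified edge to $e$ is at most
\[
2(2d)^{j-2+(qj+1)(m-1)}p^{qj+1}=2^{O(j+1)}\gamma^j\,\frac{d^{m-2}}n=n^{o(1)}\frac{d^{m-2}}n.
\]
Summing over the trees and their edges, and dividing by $2a_0\geq d^{m-1}$, gives $\Exp\,w_x(e)\leq n^{o(1)}/(dn)$.

Thus there is $\Lambda'=n^{o(1)}$ such that $\Lambda'/d$ bounds both the mean of $\sum_{x\in P}w_x(e)$ and each of its terms. By Lemma~\ref{lem:chernoff}, the sum exceeds $\Lambda'\ln^2n/d$ with probability at most $e^{-\ln^2n}$. A union bound over all $e$ and $P$ completes the proof.
\end{proof}

\subsection{Technical Lemma}
Put $\pi_j(a)=\Prob(\mathrm{Bin}(\lfloor a/2\rfloor,p)\geq j)$. The next lemma holds for all families simultaneously, so we may apply it to families that depend on the course of the game.

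\begin{lemma}\label{lem:technical}
A.a.s.\ the following holds for all $a,j\geq1$ and every $(2j\ell)^{-1}$-spread family $\cF$ of $a$ funnels in $K_n$, each with fewer than $\ell$ edges. There are at least
\[
0.999\,n\pi_j(a)-a\ell\ln^2n
\]
vertices that lie in no member of $\cF$ and are adjacent in $G$ to the roots of $j$ pairwise edge-disjoint members.
\end{lemma}

\begin{proof}
Fix $j\leq n$ and $\cF$. At least $n-a\ell$ vertices $u$ lie in no member. For such $u$, test pairs $uv$ one at a time. Always take an untested root $v$ whose funnel is edge-disjoint from the funnels of the neighbours found so far. Until $j$ neighbours have been found, this rule excludes at most $a/2$ roots. So $u$ succeeds with probability at least $\pi_j(a)$, independently of the other vertices.

By Lemma~\ref{lem:chernoff}, the assertion fails with probability $\exp(-\Omega(a\ell\ln^2n))$. There are at most $n^{(2\ell+1)a}$ families of size $a$, so a union bound applies.
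\end{proof}

\subsection{Extending the funnels}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
Assume the conclusion of Lemma~\ref{lem:technical}. We first choose $a_1,\dots,a_k$ such that, for $0\leq i<k$,
\begin{gather}
a_{i+1}\geq a_i\ln n,\qquad n\pi_r(a_i/\ln n)\geq2a_{i+1}+4a_i(D+\ell\ln n),\label{eq:grow}\\
a_kp\geq10D,\qquad a_k\ell\ln^2n=o(n).\label{eq:top}
\end{gather}
We use that $\pi_r(a)=\Omega(\min\{1,ap\}^r)$ for large $a$.

If $b\geq m$, let $a_i=L_id^{m-1}$ with $L_i=L^{\theta^i}$, where $\theta\in[6/5,3/2]$ is chosen so that $a_k=n/\sqrt d$. This is possible by the definition of $k$. Then $L^{1/5}\leq a_{i+1}/a_i\leq L_i^{1/2}$, and $L$ exceeds every fixed power of $\ln n$. So in the second inequality of \eqref{eq:grow} the right side is at most $3a_{i+1}\leq3\min\{n/\sqrt d,\,a_iL_i^{1/2}\}$, while the left side is $\Omega(\min\{n,\,a_iL_i^q\ln^{-r}n\})$.

If $b<m$, let $(a_i)$ be the geometric progression from $a_0$ to $a_k=n\ln^{-4}n$. Its ratio is $\Theta(e^y)$, since $k=y/\ln\kappa+O(1)$ and $\ln n=y^2/\ln\kappa$. The right side is now $O(a_ie^y\ln^2n)=O(n\ln^{-2}n)$, while the left side is $\Omega(\min\{n,\,a_id/\ln n\})$.

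So \eqref{eq:grow} holds in both cases, and \eqref{eq:top} follows from the bounds on $D$ and $\ell$. Put $\sigma_i=(r(1+4/\ln n))^i\cdot2\Lambda/d$. Since $k\leq\ln n$, equation \eqref{eq:room} gives
\begin{equation}\label{eq:sigma}
\sigma_iD\ell\ln n=o(1)\qquad\text{for }0\leq i\leq k.
\end{equation}

Suppose that (i) does not hold. We construct $\sigma_i$-spread families $\cF_i$ of $a_i$ open $(h_0+i)$-funnels for $x$. The family $\cF_0$ is given. Let $i<k$, and suppose we have $\cF_i$.

Each member shares an edge with at most $\ell\sigma_ia_i$ members. By \eqref{eq:sigma}, any $a_i/\ln n$ members therefore include $D$ pairwise edge-disjoint ones. As (i) fails, fewer than $a_i/\ln n$ members have their root in $M$.

We build $\cF_{i+1}$ one funnel at a time, each from $r$ members of $\cF_i$. Call a member \emph{saturated} once it has been used at least
\[
Q=\frac{ra_{i+1}}{(1-2/\ln n)a_i}
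\]
times. At most $(1-2/\ln n)a_i$ members are ever saturated. So at each step there is a subfamily $\cF'$ of $a_i/\ln n$ unsaturated members with roots outside $M$. It is $(\sigma_i\ln n)$-spread. By \eqref{eq:sigma} we may apply Lemma~\ref{lem:technical} to it with $j=r$, and this gives at least $0.999\,n\pi_r(a_i/\ln n)-a_i\ell\ln n$ vertices. From these we discard
\begin{itemize}
\item the at most $a_i\ell$ vertices that lie in members of $\cF_i$,
\item the fewer than $a_{i+1}$ roots already chosen for $\cF_{i+1}$, and
\item the at most $a_iD$ vertices joined in $B$ to a root of $\cF'$.
\end{itemize}
By \eqref{eq:grow}, some vertex $u$ remains. Its $r$ edge-disjoint funnels, together with the edges from $u$ to their roots, form an open $(h_0+i+1)$-funnel with root $u$. We add it to $\cF_{i+1}$.

Each member of $\cF_i$ is used at most $Q+1\leq r(1+4/\ln n)a_{i+1}/a_i$ times, and each new edge lies in only one new funnel. Hence $\cF_{i+1}$ is $\sigma_{i+1}$-spread.

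Finally, by \eqref{eq:sigma} we may apply Lemma~\ref{lem:technical} to $\cF_k$ with $j=2D$. By \eqref{eq:top} we have $\pi_{2D}(a_k)=1-o(1)$, and we obtain $(0.999-o(1))n$ vertices. Each of them anchors $2D$ pairwise edge-disjoint $h$-threats whose funnels are open. At most $2e(B)/D\leq n/\ln n$ vertices have $B$-degree above $D$. For each of the others, at least $D$ of its threats are open. This proves (ii).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

{\bf Sharp thresholds for other biases.}
We have determined the leading constant only for the biases $(2:2)$ and $(2:3)$. For the other pairs with $b\geq m$, Theorem~\ref{thm:connector} gives an explicit constant, but we do not claim that it is optimal. Connector's attack uses only vertices that branch into $r$ threats, and within one move she might profit from larger trees. For $b<m$ our two bounds differ by a factor of $\ln^9n$.

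\medskip
{\bf Walks and other spanning structures.}
Theorem~\ref{thm:breaker} keeps Connector away from a vertex. It therefore applies to every spanning structure, and to the Walker-Breaker game of \cite{CGM}. Connector's strategy does not transfer to Walker, since it switches between threats anchored at different vertices. It would be interesting to know whether the $(2:2)$ Walker-Breaker game has a threshold of order $n^{-2/3}$, and whether Connector can build a Hamilton cycle as soon as $p\geq(1+\eps)(2n^2)^{-1/3}$.

\end{document}
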